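# Partial Order Infinitary Higher-Order Rewriting: Confluence without Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orthogonal higher-order rewrite system is infinitarily confluent under strong partial order convergence, and that every strategy reaches the unique normal form after countably many steps. The theorem covers simply typed pattern rewrite systems of any order. Left-hand sides may be infinite and need not be fully extended, right-hand sides are arbitrary, and rules may carry stable conditions. Earlier confluence proofs depend on compressing reductions to length $\omega$. In our setting no countable bound exists, even for a single finite rule.

The theorem also has consequences for metric convergence. All orthogonal infinitary combinatory reduction systems have unique normal forms, and strongly non-overlapping systems, left-linear or not, have unique finite normal forms. Finally, we show that first-order compression does not require orthogonality, which answers a question of Bahr.

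## Introduction

Orthogonal systems are confluent in finitary rewriting, both at first order and at higher order [17, 19]. Much of infinitary rewriting is concerned with recovering this theorem for transfinite reductions. Under strong metric convergence it fails, and only confluence modulo certain meaningless subterms survives [11, 12]. Confluence can be restored by adding rules that contract these subterms to $\bot$ [13]. Bahr [1] showed that it is also restored, without extra rules, by taking limits in the partial order on terms. His theorem covers first-order systems with finite left-hand sides. Analogous results are known for the lambda calculus [4, 2].

For general systems with binders, the strongest result we know of is due to Ketema and Simonsen [15]: orthogonal infinitary combinatory reduction systems (iCRSs) are confluent modulo hypercollapsing subterms. It requires that left-hand sides be finite, that right-hand sides contain no infinite chain of meta-variables, and that rules be *fully extended*. The last condition means that no rule may test for the absence of a bound variable. It excludes the $\eta$-rule and the removal of vacuous quantifiers.

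The restrictions on left-hand sides ensure that a redex arising in a transfinite reduction can already be produced in finitely many steps, and the existing proofs depend on this. Without them, a redex may first appear at an arbitrarily large countable stage. We show that confluence holds nevertheless.

**Main Theorem** (Theorems 2.3 and 4.6). *Every orthogonal higher-order rewrite system is confluent under strong partial order convergence. If redexes are contracted in any order for as long as there are any, the reduction stops after countably many steps, in a normal form that depends only on the initial term.*

None of the three restrictions is needed. The systems may have any simple types, whereas iCRSs are second-order. Rules may also overlap trivially at the root, mention $\bot$, and carry conditions that are preserved by reduction and substitution. We obtain the following further results:

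- Partial order reachability equals metric reachability in a Böhm extension (Theorem 5.1).
- Every orthogonal iCRS, fully extended or not, has unique normal forms under ordinary strong metric convergence (Corollary 5.2).
- Strongly non-overlapping systems have unique finite normal forms with respect to infinitary conversion, even if they are not left-linear (Theorem 5.4).
- Compression can fail at every countable ordinal (Proposition 6.1), but it holds for all left-linear, left-finite first-order systems (Theorem 6.2). The latter was left open in [1].

The proof uses no residuals or developments. We assign ordinal *ranks* to reductions and show that substitution does not raise the rank. Reductions of ranks $\alpha$ and $\beta$ then commute, by induction on $(\alpha,\beta)$. To join two reductions, we repeatedly project the root steps of each over the other. Either this process stops and exposes a common root symbol, or both end terms reduce to $\bot$.

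### Outline

Sections 1 and 2 introduce higher-order systems and their reductions. Section 3 develops ranks, and Section 4 proves confluence. Section 5 derives the corollaries, and Section 6 treats compression. Section 7 discusses related work and the limits of the theorem.

## 1. Preliminaries

We use the higher-order rewrite systems of Nipkow [19], extended to infinite terms. Composition $\circ$ of relations is read from left to right.

### 1.1 Terms

Simple types are built from base types using $\to$. We fix a set of typed *function symbols*, a further constant $\bot$ of each base type, and uncountably many variables of each type.

*Terms* are defined coinductively. A term of type $A_1\to\dots\to A_n\to b$, with $b$ a base type, has the form $\lambda x_1\dots x_n.t$ with $t$ of type $b$. A term of base type has the form $h(t_1,\dots,t_m)$, where the *head* $h$ is a function symbol, a variable or $\bot$, and the *arguments* $t_i$ have the appropriate types. Thus terms are finite or infinite $\eta$-long $\beta$-normal forms. We identify $\alpha$-equivalent terms, and we identify a variable with its $\eta$-expansion. Fresh variables always exist, since a term contains only countably many.

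Positions are sequences of argument numbers. For $t=h(\lambda\vec x_1.t_1,\dots,\lambda\vec x_m.t_m)$ we put $t|_{\langle\rangle}=t$ and $t|_{i\cdot p}=t_i|_p$. Subterms therefore have base type, and so do all terms unless the context indicates otherwise. We write $t(p)$ for the head of $t|_p$. When we descend into several terms at once, corresponding binders receive the same fresh names.

A relation $Q$ on terms of base type is extended to all types by letting $\lambda\vec x.t\mathrel Q\lambda\vec x.u$ if $t\mathrel Qu$. Its *lifting* $\overline Q$ is given by
$$h(t_1,\dots,t_m)\mathrel{\overline Q}h(u_1,\dots,u_m)\quad\text{if } t_i\mathrel Qu_i\text{ for all }i .$$
In particular, $\bot\mathrel{\overline Q}\bot$.

We write $s\le t$ if $s$ results from $t$ by replacing subterms with $\bot$. The *truncation* $\lfloor t\rfloor_d$ replaces all subterms at depth $d$.

### 1.2 Substitutions

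A *substitution* $\theta$ is a type-preserving map from a countable set of variables to terms. Relations and truncations apply to substitutions pointwise.

If $t$ and the values of $\theta$ are finite, then $t\theta$ is the $\beta$-normal form of the capture-avoiding instance. This operation is monotone in $t$ and $\theta$. We extend it continuously to all terms by
$$t\theta=\bigsqcup_d\,\lfloor t\rfloor_d\lfloor\theta\rfloor_d .$$
For example, $X(X(\dots))\theta=\bot$ if $\theta(X)=\lambda y.y$. The following laws hold for finite terms, and hence by continuity for all terms:

- **(S1)** $h(\vec t\,)\theta=h(\vec t\theta)$ if $h\notin\mathrm{dom}\,\theta$, and $(\lambda x.t)\theta=\lambda x.t\theta$ for fresh $x$.
- **(S2)** $X(\vec t\,)\theta=b[\vec y:=\vec t\theta]$ if $\theta(X)=\lambda\vec y.b$.
- **(S3)** $(t\theta)\theta'=t(\theta\theta')$, where $\theta\theta'$ maps $x$ to $(x\theta)\theta'$.
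- **(S4)** Substituting variables for variables is renaming.

### 1.3 Rewrite Systems

A *pattern* is a finite or infinite term $l$ of base type whose head is a function symbol, and whose free variables occur only in the form $Z(x_1,\dots,x_k)$ with distinct bound variables $x_i$. It is *linear* if no free variable occurs twice. It is *fully extended* if each list $\vec x$ contains all variables bound above it. A position of $l$ is *rigid* if it is not at or below an occurrence of a free variable.

**Fact 1.1 (matching).** Let $l$ be a linear pattern. A term $t$ is an instance $l\theta$ iff

1. $t$ agrees with $l$ at all rigid positions, and
2. whenever $l|_p=Z(\vec x)$ with $Z$ free, each variable that is bound above $p$ and occurs free in $t|_p$ belongs to $\vec x$.

In that case $\theta(Z)=\lambda\vec x.t|_p$.

This follows from (S1), (S2) and (S4).

A *rule* $(l,r,C)$ consists of a pattern $l$, a term $r$ of the same type whose free variables occur in $l$, and a *condition* $C$. The condition is a set of substitutions, defined on the free variables of $l$, that is closed under instantiation: if $\theta\in C$, then the map $Z\mapsto\theta(Z)\theta'$ is in $C$ for every $\theta'$. If $C$ contains all such substitutions, the rule is *unconditional* and is written $l\to r$. Both $l$ and $r$ may contain $\bot$. A *system* is a set of rules.

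For $\theta\in C$ we call $l\theta$ a *redex* and write $l\theta\mapsto r\theta$ for the *root step* that contracts it. Root steps create no free variables. By (S3), $t\mapsto u$ implies $t\theta\mapsto u\theta$. A *step* $t\to_pu$ performs a root step on $t|_p$. A *normal form* is a term that admits no step.

## 2. Partial Order Convergence

In Sections 2 and 3 the system is arbitrary. The following is the strong $p$-convergence of Bahr [1], with bound variables read as pointers to their binders.

**Definition 2.1 (reduction).** A *reduction* of length $\alpha$ is a sequence $(t_\iota)_{\iota\le\alpha}$ with steps $t_\iota\to_{p_\iota}t_{\iota+1}$ such that, for each limit ordinal $\lambda\le\alpha$, the term $t_\lambda$ is the limit inferior of the contexts $t_\iota[\bot]_{p_\iota}$. Explicitly, for $h\ne\bot$,
$$t_\lambda(p)=h\iff\exists\beta<\lambda:\ t_\beta(p)=h\ \text{ and }\ p_\iota\not\le p\text{ for all }\beta\le\iota<\lambda ,$$
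and all remaining positions of $t_\lambda$ carry $\bot$. We write $t_0\twoheadrightarrow t_\alpha$. The reduction is *$m$-convergent* if the depths $|p_\iota|$ tend to infinity at each limit ordinal $\lambda\le\alpha$.

The limit $t_\lambda$ always exists. In an $m$-convergent reduction it is the metric limit. So $m$-convergence is the usual strong convergence [11], with $\bot$ treated as an ordinary constant. The next properties can be read off the definition.

**Fact 2.2 (locality).**

1. Segments and concatenations of reductions are reductions. A reduction of a subterm can be performed inside the whole term.
2. Let $p$ be a position of $t$, and suppose $t\twoheadrightarrow u$ has no step strictly above $p$. Then the steps at or below $p$ form a reduction $t|_p\twoheadrightarrow u|_p$. If there is no step at $p$ either, then $t(p)=u(p)$.
3. A reduction with infinitely many root steps ends in $\bot$, at the supremum of its first $\omega$ root steps.
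4. Reductions create no free variables.

A counting argument like the one for $m$-convergence [11] shows that no reduction can go on for ever.

**Theorem 2.3 (normalisation).** *Every reduction has countable length. Hence every reduction that is continued as long as possible ends in a normal form.*

*Proof.* Suppose there is a reduction of length $\omega_1$. We find countable ordinals $\beta_d$ such that all steps from $\beta_d$ on have depth at least $d$. Let $\beta_0=0$. From $\beta_d$ on, the finite set of positions of depth $d$ is fixed. By Fact 2.2(2, 3), each of these positions is contracted at most $\omega$ more times. So the indices of these steps have a countable strict upper bound $\beta_{d+1}\ge\beta_d$. The step with index $\sup_d\beta_d$ then has depth at least $d$ for every $d$, which is impossible. ∎

We shall construct reductions from the root downwards.

**Lemma 2.4 (top-down construction).** *Suppose that $t\mathrel Qu$ always implies $t\twoheadrightarrow t'\mathrel{\overline Q}u$ for some $t'$. Then $Q\subseteq{\twoheadrightarrow}$. If the reductions $t\twoheadrightarrow t'$ can be chosen $m$-convergent, so can the resulting ones.*

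*Proof.* Given $t\mathrel Qu$, we construct $t=s_0\twoheadrightarrow s_1\twoheadrightarrow\cdots$ such that $s_d$ agrees with $u$ above depth $d$, and $s_d|_p\mathrel Qu|_p$ for $|p|=d$. To obtain $s_{d+1}$, apply the hypothesis to the finitely many subterms at depth $d$ in turn. All steps after $s_d$ have depth at least $d$. Hence the concatenation ends in $u$, and it is $m$-convergent if its pieces are. ∎

## 3. Ranked Reductions

### 3.1 Ranks

A reduction either has a last root step, has none, or has infinitely many. We turn this case distinction into a definition, with an ordinal that bounds the reductions between the root steps. For $m$-convergence, such descriptions are due to Endrullis et al. [9], and the ordinal indices appear in the work of Cerda and Saurin [5]. We add a clause for $\bot$.

**Definition 3.1 (rank).** We define relations $\Rightarrow_\alpha$ by recursion on the ordinal $\alpha$. Let
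$${\rightsquigarrow_\alpha}={\mapsto}\ \cup\ \bigcup_{\gamma<\alpha}{\Rightarrow_\gamma}.$$
A term is *$\alpha$-fragile* if it starts an infinite $\rightsquigarrow_\alpha$-sequence with infinitely many $\mapsto$-steps. Then $\Rightarrow_\alpha$ is the greatest relation $Q$ such that $t\mathrel Qu$ implies one of the following:

- **(a)** $t\rightsquigarrow_\alpha^*t'\mathrel{\overline Q}u$ for some $t'$.
- **(b)** $t$ is $\alpha$-fragile and $u=\bot$.

To prove $Q\subseteq{\Rightarrow_\alpha}$, it suffices to show that each pair in $Q$ satisfies (a) or (b), or already lies in $\Rightarrow_\alpha$. We refer to this principle as coinduction.

The relations $\Rightarrow_\alpha$ are reflexive and increase with $\alpha$. They are invariant under permutations of variables, so bound variables may be chosen fresh. Since $\Rightarrow_\alpha$ is a fixed point, we have ${\overline\Rightarrow_\alpha}\subseteq{\Rightarrow_\alpha}$ and
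$${\rightsquigarrow_\alpha^*}\circ{\Rightarrow_\alpha}\ \subseteq\ {\Rightarrow_\alpha}.\tag{3.1}$$

We write $t\rhd_\alpha s$ if finitely many steps $\overline\Rightarrow_\gamma$, with $\gamma<\alpha$, lead from $t$ to a redex $t'$ with $t'\mapsto s$. Then ${\rhd_\alpha}\subseteq{\rightsquigarrow_\alpha^*}$, and a term that starts an infinite $\rhd_\alpha$-sequence is $\alpha$-fragile.

**Lemma 3.2 (head form).** *If $t\Rightarrow_\alpha u$, then $t\rhd_\alpha^*t'\mathrel{\overline\Rightarrow_\alpha}u$ for some $t'$, or $u=\bot$ and $t$ starts an infinite $\rhd_\alpha$-sequence. In particular, $t\mathrel{\overline\Rightarrow_\alpha}u$ or $t\rhd_\alpha s\Rightarrow_\alpha u$ for some $s$.*

*Proof.* We use induction on $\alpha$. The term $\bot$ admits no $\rhd_\gamma$-step, so by the induction hypothesis $\bot\rightsquigarrow_\alpha v$ implies $v=\bot$.

Take the $\rightsquigarrow_\alpha$-sequence given by (a) or (b), and apply the induction hypothesis to each of its $\Rightarrow_\gamma$-steps. Suppose one of them falls under the second alternative, and consider the first that does. Then $t$ starts an infinite $\rhd_\alpha$-sequence. All terms after that step are $\bot$, so $u=\bot$.

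Otherwise the sequence expands into steps $\mapsto$ and $\overline\Rightarrow_\gamma$ with $\gamma<\alpha$. In case (b) it is an infinite $\rhd_\alpha$-sequence. In case (a) it is a finite $\rhd_\alpha$-sequence followed by finitely many $\overline\Rightarrow_\gamma$-steps. These are absorbed into the final $\overline\Rightarrow_\alpha$ by applying (3.1) to the arguments. ∎

**Proposition 3.3 (reductions have ranks).** *$t\twoheadrightarrow u$ iff $t\Rightarrow_\alpha u$ for some $\alpha$.*

*Proof.* We show ${\Rightarrow_\alpha}\subseteq{\twoheadrightarrow}$ by induction on $\alpha$. By the induction hypothesis, ${\rightsquigarrow_\alpha}\subseteq{\twoheadrightarrow}$. So an $\alpha$-fragile term reduces to $\bot$ by Fact 2.2(3). Hence $\Rightarrow_\alpha$ satisfies the hypothesis of Lemma 2.4.

Conversely, let $Q_\alpha$ relate the end points of reductions of length at most $\alpha$. We show $Q_\alpha\subseteq{\Rightarrow_\alpha}$ by induction on $\alpha$ and coinduction. Consider such a reduction from $t$ to $u$. Any segment that is followed by a step has length less than $\alpha$. By the induction hypothesis, it is a single $\rightsquigarrow_\alpha$-step.

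If there are infinitely many root steps, then $t$ is therefore $\alpha$-fragile, and $u=\bot$. Otherwise let $t'$ be the term after the last root step, or $t$ if there is none. Then $t\rightsquigarrow^*_\alpha t'$, and $t'\mathrel{\overline{Q_\alpha}}u$ by Fact 2.2(2). ∎

### 3.2 Closure under Substitution

Higher-order substitution nests reductions inside one another, possibly infinitely deeply. We show that it still preserves ranks. To find the head of $t\theta$, we use the closures of Krivine's machine [18].

A *closure* is, inductively, a pair $\langle t,\rho\rangle$, where $t$ is a term of any type and $\rho$ is a type-preserving map from countably many variables to closures. Its *value* is $[\![\langle t,\rho\rangle]\!]=t\theta$, where $\theta(X)=[\![\rho(X)]\!]$. If $\rho(X)=\langle\lambda y_1\dots y_n.b,\rho_1\rangle$ with fresh $y_i$, we say that
$$\langle X(t_1,\dots,t_n),\rho\rangle\quad\text{jumps to}\quad\langle b,\ \rho_1[y_i\mapsto\langle t_i,\rho\rangle]_{i\le n}\rangle .$$
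By (S2) and (S3), jumps preserve values.

**Lemma 3.4 (infinitely many jumps).** *A closure that can jump for ever has value $\bot$.*

*Proof.* Let $c$ be such a closure, and obtain $c_d$ by truncating all terms in $c$ at depth $d$. By continuity and induction on closures, $[\![c]\!]=\bigsqcup_d[\![c_d]\!]$.

Carrying out the substitutions in $c_d$ without normalising gives a finite simply typed $\lambda$-term. A jump with $n>0$ performs $n$ $\beta$-steps on this term. A jump with $n=0$ leaves it unchanged and passes to a constituent closure. Since $\beta$-reduction terminates on simply typed terms and closures are well-founded, $c_d$ cannot jump for ever.

On the other hand, $c_d$ can imitate the jumps of $c$ as long as its first component is not $\bot$. So it reaches a closure $\langle\bot,\rho\rangle$. Hence $[\![c_d]\!]=\bot$ for all $d$. ∎

**Proposition 3.5 (substitution preserves ranks).** *If $t\Rightarrow_\alpha t'$ and $\theta\Rightarrow_\alpha\theta'$, then $t\theta\Rightarrow_\alpha t'\theta'$.*

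*Proof.* We use induction on $\alpha$. First observe that
$$s\rhd_\alpha s'\ \text{ implies }\ s\sigma\rhd_\alpha s'\sigma\quad\text{for every substitution }\sigma.\tag{3.2}$$
Indeed, all terms up to the redex have the same head, which is a function symbol. So (S1) and the induction hypothesis apply to the $\overline\Rightarrow_\gamma$-steps, and root steps are closed under substitution.

Define $\langle t,\rho\rangle\sim\langle t',\rho'\rangle$ inductively to mean that $t\Rightarrow_\alpha t'$ and that $\rho,\rho'$ have the same domain and are pointwise related by $\sim$. Let $Q$ relate the values of $\sim$-related closures of base type. Then $t\theta\mathrel Qt'\theta'$, so it suffices to prove $Q\subseteq{\Rightarrow_\alpha}$ by coinduction.

Given $\langle t,\rho\rangle\sim\langle t',\rho'\rangle$, apply Lemma 3.2 to $t\Rightarrow_\alpha t'$. If $t'=\bot$ and $t$ starts an infinite $\rhd_\alpha$-sequence, then the values satisfy (b), by (3.2). Otherwise $t\rhd_\alpha^ks\mathrel{\overline\Rightarrow_\alpha}t'$ for some $k$ and $s$, and (3.2) gives
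$$[\![\langle t,\rho\rangle]\!]\ \rhd_\alpha^k\ [\![\langle s,\rho\rangle]\!].$$
If the head of $s$ is not in the domain of $\rho$, then $[\![\langle s,\rho\rangle]\!]\mathrel{\overline Q}[\![\langle t',\rho'\rangle]\!]$ by (S1), and (a) holds. If it is in the domain, then $\langle s,\rho\rangle$ and $\langle t',\rho'\rangle$ both jump, and the results are again related by $\sim$. In that case we repeat the argument with them.

In each round the left value undergoes finitely many $\rhd_\alpha$-steps and the right value is unchanged. So if the process stops, the original pair of values satisfies (a) or (b).

Suppose it does not stop. Then the right closure jumps for ever, so its value is $\bot$ by Lemma 3.4. If $k>0$ in infinitely many rounds, the left value is $\alpha$-fragile and (b) holds. Otherwise the left closure eventually does nothing but jump. By Lemma 3.4 the left value then reaches $\bot$ in finitely many $\rhd_\alpha$-steps, and (a) holds. ∎

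Together with Proposition 3.3, this shows that $\twoheadrightarrow$ is closed under substitution in every system.

## 4. Infinitary Confluence

**Definition 4.1 (orthogonality).** A system is *orthogonal* if its left-hand sides are linear and the following hold for each rule $(l,r,C)$:

- **(O1)** If $t\mapsto u$ and $t\mapsto v$, then $u=v$.
- **(O2)** If $\theta\in C$, then $l\theta$ has no redex at a rigid position of $l$ other than the root.
- **(O3)** If $\theta\in C$ and $\theta\twoheadrightarrow\theta'$, then $\theta'\in C$.

For unconditional rules (O3) is vacuous, and (O1) and (O2) hold whenever the left-hand sides do not overlap. So the definition includes the usual one. It also includes almost orthogonal systems, in which rules may overlap at the root if the results agree.

**Example 4.2.** The $\beta$-rule $\mathsf{app}(\mathsf{lam}(\lambda x.Z(x)),Y)\to Z(Y)$ is an orthogonal system. So is each of the following rules on its own, although none is covered by [1] or [15]:

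- $\mathsf{lam}(\lambda x.\mathsf{app}(Z,x))\to Z$, which is not fully extended;
- $\mathsf{zeros}(0:0:\cdots)\to\mathsf{true}$, which has an infinite left-hand side;
- $\mathsf F(\lambda x.Z(x))\to Z(Z(\dots))$, which has an infinite chain on the right.

For the rest of this section the system is orthogonal.

### 4.1 Projecting Root Steps

Call a term *stable* if it does not reduce to a redex. By Lemma 3.2 and Proposition 3.3,
$$t\text{ stable and }t\Rightarrow_\alpha u\quad\text{imply}\quad t\mathrel{\overline\Rightarrow_\alpha}u.\tag{4.1}$$

**Lemma 4.3 (stability of patterns).** *Let $(l,r,C)$ be a rule, $\theta\in C$, and $p$ a rigid position of $l$ other than the root. Then $(l\theta)|_p$ is stable.*

*Proof.* Otherwise there is a reduction from $l\theta$, with all steps at or below $p$, that ends with a step at $p$. Consider its first step at a rigid position $q$ of $l$, and let $s$ be the term just before that step. Note that $q$ is not the root.

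Rigid positions are closed under prefixes, and every proper prefix of the position of a free variable is rigid. So Fact 2.2(2, 4) and Fact 1.1 give $s=l\theta'$ with $\theta\twoheadrightarrow\theta'$. By (O3), $\theta'\in C$. The redex at $q$ now contradicts (O2). ∎

**Lemma 4.4 (projection of root steps).** *Let $t\mapsto t'$.*

1. *If $t\mathrel{\overline\Rightarrow_\beta}v$, then there is a $v'$ with $v\mapsto v'$ and $t'\Rightarrow_\beta v'$.*
2. *If $t\Rightarrow_\beta v$, then there is a $v'$ with $t'\Rightarrow_\beta v'$ such that $v=v'$ or $v\mapsto v'$.*

*Proof.* (1) Let $t=l\theta$ and $t'=r\theta$, where $\theta\in C$. We have $t|_p\mathrel{\overline\Rightarrow_\beta}v|_p$ for every rigid position $p$ of $l$. This follows by induction on $p$, using Lemma 4.3 and (4.1).

Hence $v$ agrees with $l$ at the rigid positions, and $t|_p\Rightarrow_\beta v|_p$ at each position $p$ of a free variable of $l$. Since reductions create no free variables, Fact 1.1 gives $v=l\theta'$ with $\theta\Rightarrow_\beta\theta'$. By Proposition 3.3 and (O3), $\theta'\in C$. So $v\mapsto r\theta'$, and $r\theta\Rightarrow_\beta r\theta'$ by Proposition 3.5.

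(2) By Lemma 3.2 and part (1), we may assume $t\rhd_\beta s\Rightarrow_\beta v$. Thus finitely many steps $\overline\Rightarrow_\gamma$, with $\gamma<\beta$, lead from $t$ to a term $b$ with $b\mapsto s$. Applying (1) to each of them gives a $b'$ with $b\mapsto b'$ and $t'\rightsquigarrow_\beta^*b'$. By (O1), $b'=s$. Hence $t'\Rightarrow_\beta v$ by (3.1), and we take $v'=v$. ∎

### 4.2 Commutation of Ranks

**Proposition 4.5 (commutation).** *If $t\Rightarrow_\alpha u$ and $t\Rightarrow_\beta v$, then there is a $w$ with $u\Rightarrow_\beta w$ and $v\Rightarrow_\alpha w$.*

*Proof.* We use induction on $(\alpha,\beta)$ in the componentwise order. We first record two consequences of the induction hypothesis. Both also hold with $\alpha$ and $\beta$ exchanged.

**Claim 1.** *If $t\rightsquigarrow_\alpha^*t'$ and $t\Rightarrow_\beta v$, then $v\rightsquigarrow^*_\alpha v'$ and $t'\Rightarrow_\beta v'$ for some $v'$.*

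It suffices to consider one $\rightsquigarrow_\alpha$-step. For a root step, use Lemma 4.4(2). For a step $\Rightarrow_\gamma$ with $\gamma<\alpha$, use the induction hypothesis for $(\gamma,\beta)$.

**Claim 2.** *If $t\rhd_\alpha t'$ and $t\mathrel{\overline\Rightarrow_\beta}v$, then $v\rhd_\alpha v'$ and $t'\Rightarrow_\beta v'$ for some $v'$.*

Applied to the arguments, the induction hypothesis shows that $\overline\Rightarrow_\gamma$ commutes with $\overline\Rightarrow_\beta$ for $\gamma<\alpha$. This deals with the steps that lead to the redex. Lemma 4.4(1) deals with the root step.

A *peak* is a triple $(t,u,v)$ with $t\Rightarrow_\alpha u$ and $t\Rightarrow_\beta v$. Call it *guarded* if there are terms $\hat t,\hat u,\hat v$ with
$$u\rightsquigarrow_\beta^*\hat u,\qquad v\rightsquigarrow_\alpha^*\hat v,\qquad\hat t\mathrel{\overline\Rightarrow_\alpha}\hat u,\qquad\hat t\mathrel{\overline\Rightarrow_\beta}\hat v .$$

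**Claim 3.** *If a peak $(t,u,v)$ is not guarded, then $u\Rightarrow_\beta\bot$ and $v\Rightarrow_\alpha\bot$.*

By symmetry it suffices to show $v\Rightarrow_\alpha\bot$. Starting from $(t_0,u_0,v_0)=(t,u,v)$, we construct peaks $(t_n,u_n,v_n)$ with
$$u\rightsquigarrow^*_\beta u_n\qquad\text{and}\qquad v_0\rhd_\alpha v_1\rhd_\alpha\cdots\rhd_\alpha v_n .$$
If $v_n=\bot$, then $v\Rightarrow_\alpha\bot$ and we are done. Otherwise $t_n\Rightarrow_\beta v_n$ holds by clause (a), so $t_n\rightsquigarrow_\beta^*s\mathrel{\overline\Rightarrow_\beta}v_n$ for some $s$. Claim 1, with the ranks exchanged, gives a term $u_{n+1}$ with
$$u_n\rightsquigarrow^*_\beta u_{n+1}\qquad\text{and}\qquad s\Rightarrow_\alpha u_{n+1}.$$
We cannot have $s\mathrel{\overline\Rightarrow_\alpha}u_{n+1}$, since then $s,u_{n+1},v_n$ would show that $(t,u,v)$ is guarded. So Lemma 3.2 gives $s\rhd_\alpha t_{n+1}\Rightarrow_\alpha u_{n+1}$ for some $t_{n+1}$. Claim 2 now gives a term $v_{n+1}$ with $v_n\rhd_\alpha v_{n+1}$ and $t_{n+1}\Rightarrow_\beta v_{n+1}$.

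If the construction never stops, then $v$ is $\alpha$-fragile, and again $v\Rightarrow_\alpha\bot$. This proves Claim 3.

We now define a term $W(P)$ for each peak $P$ by corecursion. If $P$ is not guarded, let $W(P)=\bot$. Otherwise choose witnesses $\hat t,\hat u,\hat v$. They have the same head $h$, and their $i$-th arguments have the form $\lambda\vec x_i.t_i$, $\lambda\vec x_i.u_i$, $\lambda\vec x_i.v_i$, where $P_i=(t_i,u_i,v_i)$ is a peak. Let
$$W(P)=h(\lambda\vec x_1.W(P_1),\dots,\lambda\vec x_m.W(P_m)).$$

Let $Q$ consist of the pairs $(u,W(P))$ for all peaks $P=(t,u,v)$. If $P$ is guarded, then $u\rightsquigarrow_\beta^*\hat u\mathrel{\overline Q}W(P)$. If not, then $u\Rightarrow_\beta W(P)$ by Claim 3. By coinduction, $Q\subseteq{\Rightarrow_\beta}$. Symmetrically, $v\Rightarrow_\alpha W(P)$ for every peak $P=(t,u,v)$. ∎

**Theorem 4.6 (infinitary confluence).** *In an orthogonal system, $t\twoheadrightarrow u$ and $t\twoheadrightarrow v$ imply $u\twoheadrightarrow w$ and $v\twoheadrightarrow w$ for some $w$. Every term $t$ has exactly one normal form $N(t)$, and every reduction from $t$ that is continued as long as possible ends in $N(t)$.*

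*Proof.* Confluence follows from Propositions 3.3 and 4.5. The rest follows from confluence and Theorem 2.3. ∎

We call $N(t)$ the *Böhm tree* of $t$. For left-finite first-order systems it is the Böhm tree with respect to root-active terms, by [1]. Böhm trees are compositional: Propositions 3.3 and 3.5 give $N(t\theta)=N(N(t)N(\theta))$.

## 5. Corollaries

### 5.1 Böhm Extensions

Root-active terms are usually defined through finite reductions [13], which no longer suffice. We use instead the set $\mathcal U$ of terms $t\neq\bot$ with $t\twoheadrightarrow\bot$. The *Böhm extension* $\mathcal B$ of a system has the additional root steps $t\mapsto\bot$ for $t\in\mathcal U$.

In an orthogonal system, $t\twoheadrightarrow\bot$ iff $t$ has no stable reduct other than $\bot$. Indeed, if $t\twoheadrightarrow\bot$, then by confluence every stable reduct reduces to $\bot$ without root steps and hence equals $\bot$. For the converse, note that $N(t)$ is stable. So $\mathcal U$ is the transfinite counterpart of the root-active terms.

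**Theorem 5.1 (reachability equals Böhm-reachability).** *In every system, $s\twoheadrightarrow t$ iff there is an $m$-convergent reduction from $s$ to $t$ in $\mathcal B$. For orthogonal systems, $m$-convergent reduction in $\mathcal B$ is therefore confluent and has the normal forms $N(s)$.*

*Proof.* Given an $m$-convergent reduction in $\mathcal B$, replace each additional step at a position $p$ by a reduction of the subterm at $p$ to $\bot$. The inserted steps are at least as deep as the step they replace. So all limits of the original reduction are preserved.

Conversely, we show by induction on $\alpha$ that $\Rightarrow_\alpha$ is contained in $m$-convergent reachability in $\mathcal B$. This holds for $\rightsquigarrow_\alpha$ by the induction hypothesis, and an $\alpha$-fragile term reaches $\bot$ by one step of $\mathcal B$. Lemma 2.4, whose proof applies unchanged to $\mathcal B$, completes the induction.

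Finally, every term in $\mathcal U$ contains a redex, so both systems have the same normal forms. ∎

### 5.2 Unique Normal Forms in the Metric Model

An iCRS [15, 16] can be read as a system with one base type $o$. Function symbols and meta-variables of arity $n$ receive the type $o^n\to o$, and an abstraction $[x]t$ becomes $\mathsf{abs}(\lambda x.t)$.

By (S1) and (S2), substitution satisfies the equations that define iCRS valuations. These equations determine a unique term for each meta-term with the finite chains property [15, Section 2.2], which right-hand sides of iCRSs are required to have. So both readings have the same steps on iCRS terms, and strongly convergent reductions are $m$-convergent.

An overlap between the translated rules gives one between the original rules: replace $\bot$, and all subterms headed by variables of higher type, with a fresh variable. Hence orthogonal iCRSs are orthogonal in our sense, and Theorem 4.6 gives the following.

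**Corollary 5.2 (unique normal forms for iCRSs).** *In any orthogonal iCRS, two normal forms that are connected by a finite zigzag of strongly convergent reductions are equal.*

Ketema and Simonsen [15] proved this for fully extended systems, as a consequence of confluence modulo hypercollapsing subterms. That route is not available in general.

**Example 5.3.** Consider the orthogonal rules
$$\mathsf G(\lambda x.Z)\to\mathsf{ok},\qquad\mathsf I(Z)\to Z,\qquad\mathsf K(Z,Y)\to Z,$$
and the terms $s=\mathsf I(\mathsf K(s,x))$ and $k=\mathsf K(k,x)$. Contracting all $\mathsf K$-redexes in $\mathsf G(\lambda x.s)$ gives $\mathsf G(\lambda x.\mathsf I^\omega)$, which contracts to $\mathsf{ok}$. Contracting all $\mathsf I$-redexes gives $\mathsf G(\lambda x.k)$.

Under $m$-convergence the latter term reduces only to itself, so it never takes a root step. Hence the peak cannot be joined, even modulo hypercollapsing subterms. In the partial order model, $\mathsf G(\lambda x.k)\twoheadrightarrow\mathsf G(\lambda x.\bot)\to\mathsf{ok}$.

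### 5.3 Rules That Are Not Left-Linear

Since Theorem 4.6 allows conditions, we can apply de Vrijer's method of conditional linearisation [20] to transfinite reductions.

Let $\mathcal R$ be an unconditional system. To *linearise* a rule, replace the occurrences of each free variable $Z$ on the left by distinct copies $Z_1,Z_2,\dots$, and use $Z_1$ on the right. We call $\mathcal R$ *strongly non-overlapping* if its linearised rules form an orthogonal system. An example is the $\beta$-rule together with $\mathsf D(Z,Z)\to\mathsf E$.

A term is *well-nested* if no infinite branch passes through infinitely many instances of linearised left-hand sides. Finite terms are well-nested, and so are infinite terms built from constructors, such as streams of numerals.

**Theorem 5.4 (unique normal forms without left-linearity).** *Let $\mathcal R$ be strongly non-overlapping. Then all steps of $\mathcal R$ are steps of some orthogonal system in which the well-nested normal forms of $\mathcal R$ are still normal forms. Hence two well-nested normal forms that are connected by a finite zigzag of reductions in $\mathcal R$ are equal.*

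*Proof.* Let $E$ be an equivalence relation on terms that is closed under substitution. Let $\mathcal R_E$ consist of the linearised rules, with the condition that $\theta(Z_i)\mathrel E\theta(Z_j)$ for all copies $Z_i,Z_j$ of the same variable. Every step of $\mathcal R$ is a step of $\mathcal R_E$.

Let $\Gamma(E)$ be the equivalence generated by $\twoheadrightarrow$ in $\mathcal R_E$. It is closed under substitution by Propositions 3.3 and 3.5. The operator $\Gamma$ is monotone, so it has a fixed point $\approx$ by the Knaster–Tarski theorem.

The system $\mathcal R_\approx$ inherits (O1) and (O2) from the linearised rules. It satisfies (O3) because its reductions are contained in $\approx$. By Theorem 4.6, normal forms of $\mathcal R_\approx$ that are related by $\approx$ are equal.

Suppose a well-nested normal form $n$ of $\mathcal R$ contains an $\mathcal R_\approx$-redex. Since $n$ is well-nested, it contains such a redex $l\theta$ with no further one strictly below it. Then all $\theta(Z_i)$ are normal forms of $\mathcal R_\approx$. As $\theta(Z_i)\approx\theta(Z_j)$, they are equal for copies of the same variable. So $l\theta$ is an $\mathcal R$-redex, a contradiction. ∎

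**Example 5.5.** The restriction to well-nested terms cannot be dropped. Take Klop's rules [17]
$$\mathsf D(Z,Z)\to\mathsf E,\qquad\mathsf C(Z)\to\mathsf D(Z,\mathsf C(Z)),\qquad\mathsf A\to\mathsf C(\mathsf A).$$
We have $\mathsf A\to^*\mathsf D(\mathsf C(\mathsf A),\mathsf C(\mathsf A))\to\mathsf E$. Hence also $\mathsf A\to^*\mathsf C(\mathsf E)\twoheadrightarrow n$, where $n=\mathsf D(\mathsf E,n)$ is a second normal form.

## 6. Compression

We first show that the transfinite induction in Section 4 reflects a real feature of orthogonal systems.

**Proposition 6.1 (no countable bound).** *Consider the orthogonal system with the single rule $\mathsf G(\lambda x.Z,Y)\to\mathsf{ok}$, over a signature that also has a binary symbol "$:$". For each countable ordinal $\alpha$, there is a term with normal form $\mathsf{ok}$ all of whose reductions to $\mathsf{ok}$ are longer than $\alpha$. Moreover, the set of terms with normal form $\mathsf{ok}$ is not Borel.*

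*Proof.* Let $T$ be a non-empty prefix-closed set of finite sequences of natural numbers. For $\nu\in T$, define corecursively
$$e_\nu(y)=\mathsf G(\lambda x_\nu.\,a_0:a_1:\cdots,\ y),\qquad a_i=\begin{cases}e_{\nu i}(x_\nu)&\text{if }\nu i\in T,\\ \mathsf{ok}&\text{otherwise.}\end{cases}$$
Let $e_T=e_{\langle\rangle}(y)$. Its occurrences of $\mathsf G$ correspond to the nodes of $T$. Each step replaces one of them, with its arguments, by $\mathsf{ok}$. So no position is contracted twice, and all reductions are $m$-convergent.

The variable $x_\nu$ occurs exactly as the second argument of each child of $\nu$. Thus $\nu$ is a redex precisely when all its children have been contracted. A reduction $e_T\twoheadrightarrow\mathsf{ok}$ must therefore contract every node, each after its children. Then $T$ is well-founded, and the length of the reduction exceeds the ordinal height of $T$. Conversely, if $T$ is well-founded, induction on the height gives such a reduction.

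Well-founded trees of every countable height exist. Finally, $T\mapsto e_T$ is continuous for the usual metric on terms, and the set of well-founded trees is not Borel [10]. ∎

The same construction, without binders and second arguments, works for the first-order rule $\mathsf G(\mathsf{ok}:\mathsf{ok}:\cdots)\to\mathsf{ok}$.

For first-order systems with finite left-hand sides, Bahr [1] proved compression under the assumption of orthogonality and asked whether it is needed. Left-linearity suffices. We adapt the coinductive argument for $m$-convergence [9, 5] to the clause for $\bot$.

**Theorem 6.2 (compression for left-linear systems).** *Consider an unconditional first-order system whose left-hand sides are finite, linear and free of $\bot$. If $t\twoheadrightarrow u$, then there is a reduction from $t$ to $u$ of length at most $\omega$.*

*Proof.* Let $\Rrightarrow$ be the greatest relation $Q$ such that $t\mathrel Qu$ implies one of the following:

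- $t\to^*t'\mathrel{\overline Q}u$ for some $t'$;
- $u=\bot$, and $t$ starts a reduction of length $\omega$ with infinitely many root steps.

This relation is reflexive, and ${\to^*}\circ{\Rrightarrow}\subseteq{\Rrightarrow}$. We first show that
$$t\Rrightarrow s\mapsto s'\quad\text{implies}\quad t\mathrel{({\to^*}\circ{\mapsto})}t'\Rrightarrow s'\ \text{ for some }t'.\tag{6.1}$$
Let $s=l\theta'$ and $s'=r\theta'$. Since $l$ is finite, linear and free of $\bot$, induction on $l$ gives $t\to^*l\theta$ with $\theta\Rrightarrow\theta'$. Coinduction on $r$ gives $r\theta\Rrightarrow r\theta'$. This proves (6.1).

Next we show that $Q={\Rrightarrow}\circ{\Rightarrow_\alpha}$ is contained in $\Rrightarrow$, by induction on $\alpha$ and coinduction. By (6.1) and the induction hypothesis, ${\Rrightarrow}\circ{\rightsquigarrow_\alpha}\subseteq{\Rrightarrow}$. Let $t\Rrightarrow s\Rightarrow_\alpha u$.

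In case (a) we obtain $t\Rrightarrow s'\mathrel{\overline\Rightarrow_\alpha}u$ for some $s'$. If $s'=\bot$, then $u=\bot$ and $t\Rrightarrow u$. Otherwise $t\to^*t'\mathrel{\overline\Rrightarrow}s'$ for some $t'$, and so $t'\mathrel{\overline Q}u$.

In case (b) we follow the infinite $\rightsquigarrow_\alpha$-sequence from $s$. The induction hypothesis absorbs its $\Rightarrow_\gamma$-steps. By (6.1), each of its root steps yields a finite reduction that ends in a root step. Together these form a reduction of length $\omega$ from $t$ with infinitely many root steps.

By Proposition 3.3 and reflexivity, ${\twoheadrightarrow}\subseteq{\Rrightarrow}$. It remains to realise $t\Rrightarrow u$ in at most $\omega$ steps, which we do in rounds. In round $d$, apply the definition of $\Rrightarrow$ at each position of $u$ of depth $d$. Either perform the finite reduction that it provides, or record the reduction of length $\omega$ that it provides. Then perform one further step of each reduction recorded so far.

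Each round is finite. Each recorded position is contracted infinitely often and so receives $\bot$, as it has in $u$. Every other position $p$ of $u$ carries $u(p)$ after round $|p|$, and no later step takes place at or above it. So the reduction ends in $u$. ∎

## 7. Conclusions

In the partial order model, orthogonality alone gives confluence and unique normal forms, at every simple type. The finiteness and extendedness assumptions of earlier work control the length of reductions, but confluence does not depend on them.

The two parts of orthogonality cannot simply be omitted. Example 5.5 shows this for left-linearity. For overlaps, Endrullis et al. [8] give a weakly orthogonal system in which a term has two distinct total normal forms.

### Related Work

Strong $p$-convergence and the notion of fragility are due to Bahr [1], who builds on Blom [4]. Theorems 4.6 and 5.1 extend Bahr's main results, and their proofs are independent of his theory of developments and of the confluence theorem for Böhm extensions [13]. The closest higher-order work is that of Ketema and Simonsen [15, 16]. Ketema [14] defines Böhm-like trees from finite approximants. Proposition 6.1 shows that our normal forms are in general not limits of continuous approximations.

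Czajka gave coinductive confluence proofs for nearly orthogonal first-order systems [6] and for the infinitary lambda calculus [7]. They concern relations that correspond to reductions of length at most $\omega$. Our ranks are adapted from [9, 5], where they serve to describe and compress $m$-convergent reductions. Stratifying a rewrite relation and commuting its levels is familiar from finitary conditional rewriting [3]. The new ingredients are the preservation of ranks under higher-order substitution (Proposition 3.5) and the dichotomy between guarded peaks and peaks that join in $\bot$ (Proposition 4.5).

### Future Work

We have used the standard notion of depth, for which the normal forms of the lambda calculus are the Berarducci trees. Its classical Böhm trees and its Lévy–Longo trees require strict argument positions or larger sets of meaningless terms [12, 2]. It would be useful to have such a theory for arbitrary higher-order systems. We have also proved compression only at first order. We expect it to hold for fully extended, left-linear, left-finite systems of any order whose left-hand sides do not contain $\bot$.
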